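\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Grass}{\mathcal{L}}
\newcommand{\Glag}{\Omega^{\mathrm{lag}}}
\newcommand{\Gst}{\Omega^{\mathrm{st}}}
\newcommand{\Sing}{\operatorname{Sing}^{\infty}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\pr}{pr}
\newcommand{\EndRemark}{\unskip\nobreak\hfill$\triangle$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Lagrangian cobordism without the h-principle]
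{Cobordism groups of Lagrangian immersions without the h-principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Rathel-Fournier's theorem \cite{RF} that the
cobordism group of Lagrangian immersions in an arbitrary symplectic manifold $M$
is a homotopy group of a Thom spectrum. No h-principle is used. A stable formal
solution is thickened to a Lagrangian immersion in $\C^k\times M$, and the
factors of $\C$ are then removed one at a time by a Hamiltonian flow followed by
symplectic reduction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a symplectic manifold $(M,\omega)$ of dimension $2n$. The Lagrangian
immersions of closed oriented manifolds in $M$, taken up to oriented Lagrangian
cobordism, form an abelian group $\Glag(M)$, first studied by Arnold
\cite{Arnold}. For exact $\omega$, Eliashberg \cite{Eliashberg} identified this
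group with a homotopy group of a Thom spectrum, and Audin \cite{Audin} made
explicit computations in that setting. Rathel-Fournier \cite{RF} removed the
exactness hypothesis.

These results rest on the h-principle of Gromov and Lees \cite{Gromov,Lees}. In
\cite{RF} it enters three times: the absolute form realizes formal immersions,
the relative form realizes formal cobordisms, and a parametric form corrects the
flux. A further argument then compares formal solutions with stable ones.

The h-principle produces an immersion of a \emph{prescribed} manifold, which is
more than a computation of cobordism groups requires. Our purpose is to show
that, once the domain is allowed to change, one short construction replaces all
of these steps.

\subsection{Main result}

We first recall the spectrum defined in \cite{RF}. Let $\Grass_\infty M\to M$ be
the colimit of the bundles of oriented Lagrangian subspaces of $\C^b\oplus TM$,
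along the maps $\Lambda\mapsto\R\oplus\Lambda$. Let $\gamma$ be its tautological
stable vector bundle, normalized to have virtual rank zero. Let $E^\omega\to M$
be the homotopy fiber of $[\omega]:M\to K(\R,2)$; a functorial model is recalled
in Appendix~\ref{app}. Write $\gamma^\omega$ for the pullback of $\gamma$ to
$\Grass_\infty M\times_M E^\omega$.

\begin{theorem}[Rathel-Fournier]\label{thm:main}
Every symplectic manifold $(M,\omega)$ of dimension $2n$ satisfies
\[
\Glag(M)\cong\pi_n\Th(-\gamma^\omega).
\]
The isomorphism is natural for symplectic maps between manifolds of dimension $2n$.
\end{theorem}

Our contribution is the proof. It assumes no result of \cite{RF}. Besides the
Pontrjagin--Thom theorem, it uses only textbook tools, chiefly Sard's theorem
and Moser's argument.

\subsection{Outline of the proof and organization of the paper}

The isomorphism is a composite
\[
\Glag(M)\xrightarrow{\ \Theta\ }\Gst(M)\xrightarrow{\ \cong\ }\pi_n\Th(-\gamma^\omega).
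\]
Here $\Gst(M)$ is the cobordism group of closed $n$-manifolds $L$ with a map
$f:L\to M$, a primitive $\lambda$ of $f^*\omega$, and a stable Lagrangian bundle
map $\vphi$ over $f$. The second arrow is the Pontrjagin--Thom isomorphism. The
first sends an immersion $f$ to $(f,0,df)$, and we invert it in two steps.

\begin{enumerate}[label=(\roman*)]
\item \emph{Thickening.} Write $\lambda=\sum P_\nu\,dQ_\nu$, where
$Q:L\to\R^k$ is an embedding. Then $(Q+iP,f):L\to\C^k\times M$ is isotropic. For
large $k$, the bundle map $\vphi$ lets us extend it to a Lagrangian immersion of
$[-\eps,\eps]^k\times L$.
\item \emph{Reduction.} Two opposite faces of this product have less than half
the ambient dimension. A Hamiltonian flow can therefore pull them, without
collision, to opposite sides of a hypersurface $\{\operatorname{Re}z_1=c\}$.
Reduction along this hypersurface removes one factor of $\C$ and one pair of
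faces. After $k$ repetitions we have a closed immersed Lagrangian in $M$.
\end{enumerate}
This gives surjectivity. Both steps work relative to a boundary, which gives
injectivity.

\begin{remark}
Several ingredients are borrowed. The description of lifts to $E^\omega$ by
primitives comes from \cite{RF}, and we reprove it. Writing a $1$-form as a
pullback of $\sum p_\nu\,dq_\nu$ is a classical device; compare \cite{GT}. The
thickening is a variant of Weinstein's isotropic neighborhood theorem
\cite{Weinstein}, proved by Moser's method \cite{Moser}. Reduction of Lagrangian
immersions is also classical \cite{Weinstein}.

Removing Euclidean factors one at a time by a flow is the strategy of Rourke and
Sanderson \cite{RS} for smooth immersions. Moving subcritical pieces by cut-off
Hamiltonian flows is familiar from proofs of the h-principle \cite{Gromov,EM}.
Kitchloo \cite{Kitchloo} stabilizes Lagrangian immersions by $\C^k$, and relates
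them to Thom spectra by means of the h-principle. Sadykov \cite{Sadykov} shows,
for open differential relations, that a cobordism version of the h-principle can
hold even where the h-principle fails. To our knowledge, step (ii) and its use in
place of the h-principle are new.\EndRemark
\end{remark}

Section~\ref{sec:prelim} fixes the definitions. Steps (i) and (ii) occupy
Section~\ref{sec:realization}, and the theorem is deduced in
Section~\ref{sec:proof}. Appendix~\ref{app} translates the Pontrjagin--Thom
theorem into the language of differential forms.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lagrangian cobordisms}

Throughout, $(X,\omega)$ denotes a symplectic manifold of dimension $2m$, not
necessarily compact. In the applications, $X$ is $M$ or $T^*(0,1)\times M$. On
$\C^k\times X$ we use the coordinates $z_\nu=q_\nu+ip_\nu$ and the forms
\[
\theta=\sum p_\nu\,dq_\nu,\qquad
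\omega_k=\sum dq_\nu\wedge dp_\nu+\omega=\omega-d\theta .
\]
The Hamiltonian vector field of $H$ is the one whose contraction with the
symplectic form is $dH$. Thus $p_1$ generates $\partial/\partial q_1$. We
identify $T^*[0,1]$ with the strip $\{0\le q\le1\}\subset\C$.

\begin{definition}
Let $f_e:L_e\to M$, $e=0,1$, be Lagrangian immersions of closed oriented
manifolds. A \emph{Lagrangian cobordism} between them is a compact oriented
cobordism $V$ from $L_0$ to $L_1$, with a Lagrangian immersion
$V\to T^*[0,1]\times M$, such that $L_e$ is the preimage of $\{q=e\}$ and has a
collar on which the immersion is $(s,x)\mapsto(s,f_e(x))$.
\end{definition}

The cobordism classes form the group $\Glag(M)$ under disjoint union.

\subsection{Stable formal Lagrangian immersions}

\begin{definition}\label{def:structure}
An \emph{$X$-structure} on a compact oriented manifold $W$, of any dimension, is
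a triple $(f,\lambda,\vphi)$ consisting of a smooth map $f:W\to X$, a $1$-form
$\lambda$ with $d\lambda=f^*\omega$, and a smooth bundle monomorphism
\[
\vphi:\R^a\oplus TW\longrightarrow\C^b\oplus f^*TX
\]
with Lagrangian image. We identify $\vphi$ with its stabilization
$\iota\oplus\vphi$, where $\iota:\R\to\C$ is the inclusion.

A \emph{homotopy} of structures is a smooth path $(f_s,\vphi_s)$, together with
a primitive of the pullback of $\omega$ to $[0,1]\times W$ that restricts to the
given $1$-forms at the two ends.
\end{definition}

A submanifold $Z\subset W$ with a normal framing $TW|_Z=\R^c\oplus TZ$ inherits
an orientation and a structure. This applies to the ends of a cobordism, framed
by the inward normal at the incoming end and by the outward normal at the
outgoing end. Two closed $m$-manifolds with $X$-structures are \emph{cobordant}
if, up to homotopy of structures, they are the ends of a cobordism with an
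$X$-structure. We write $\Gst(X)$ for the resulting group. As in any such theory,
closed $m$-dimensional submanifolds of $W$ that are framed cobordant define the
same class: one restricts the product structure on $[0,1]\times W$ to the framed
cobordism.

\begin{proposition}\label{prop:PT}
There is a natural isomorphism $\Gst(M)\cong\pi_n\Th(-\gamma^\omega)$.
\end{proposition}

This is the Pontrjagin--Thom theorem combined with de Rham's theorem. The
details are in Appendix~\ref{app}.

\subsection{Hamiltonian deformations}

A Lagrangian immersion $j:W\to\C^k\times X$ satisfies $j^*\omega=d(j^*\theta)$.
It therefore defines an $X$-structure
\[
S(j)=(\pr_X\circ j,\ j^*\theta,\ dj).
\]
For $k=0$ this is $(j,0,dj)$. A structure of this last form is called
\emph{holonomic}.

Suppose that $j=\Psi\circ g$, where $U$ is a manifold without boundary,
$g:W\to U$ is a map, and $\Psi:U\to\C^k\times X$ is a local diffeomorphism. Let
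$\psi_s$ be the flow of a compactly supported Hamiltonian $H$ on
$(U,\Psi^*\omega_k)$. We call the path of Lagrangian immersions
$j_s=\Psi\circ\psi_s\circ g$ a \emph{Hamiltonian deformation} of $j$.

We shall use two choices of $U$. One is $\C^k\times X$ itself. The other is a
\emph{tube}, meaning a neighborhood of the zero section in the normal bundle of
an immersion, so small that the exponential map $\Psi$ is a local diffeomorphism.

\begin{lemma}\label{lem:ham}
A Hamiltonian deformation of $j$ changes $S(j)$ by a homotopy.
\end{lemma}

\begin{proof}
Put $J(s,w)=j_s(w)$ and $h=H\circ g$. Each $j_s$ is Lagrangian and $H$ is
constant along its flow, so $J^*\omega_k=ds\wedge dh$. Hence $J^*\theta-h\,ds$
is a primitive of $J^*\omega$. It restricts to $j_s^*\theta$ on $\{s\}\times W$.
\end{proof}

\section{Realization of stable formal Lagrangian immersions}\label{sec:realization}

This section proves the following substitute for the h-principle.
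Section~\ref{sub:blocks} introduces the objects on which we induct,
Section~\ref{sub:thick} starts the induction, and Section~\ref{sub:red} gives
the inductive step.

\begin{proposition}\label{prop:real}
Let $V$ be a compact oriented $m$-manifold with an $X$-structure
$(f,\lambda,\vphi)$ that is holonomic near $\partial V$. Then there are a compact
oriented manifold $V'$ and a Lagrangian immersion $f':V'\to X$ such that
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $\partial V'=\partial V$, and $(V',f')$ agrees with $(V,f)$ on a collar of
the boundary;
\item if $V$ is closed, then $S(f')$ and $(f,\lambda,\vphi)$ define the same
class in $\Gst(X)$.
\end{enumerate}
\end{proposition}

Fix a closed collar $C$ of $\partial V$ such that the structure is holonomic on
an open set $O\supset C$. If $V$ is closed, take $C=O=\emptyset$. We write
$I=[-\eps,\eps]$, where $\eps>0$ will be chosen in Lemma~\ref{lem:thick}.

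\subsection{Blocks}\label{sub:blocks}

The next definition records the features of $I^k\times V$ that survive
reduction.

\begin{definition}
A \emph{$k$-block} is a compact oriented manifold with corners $W$, together
with a Lagrangian immersion $j:W\to\C^k\times X$, subject to two conditions.
\begin{enumerate}[label=(B\arabic*)]
\item The boundary of $W$ consists of faces $F_0,F_1^\pm,\dots,F_k^\pm$, possibly
empty or disconnected, and $F_\nu^+\cap F_\nu^-=\emptyset$ for $1\le\nu\le k$.
\item A neighborhood $A$ of $F_0$ is identified with $I^k\times C$ as an oriented
manifold. In $A$,
\[
F_0=I^k\times\partial V,\qquad F_\nu^\pm=\{t_\nu=\pm\eps\},\qquad j(t,x)=(t,f(x)).
\]
\end{enumerate}
\end{definition}

In particular, a $0$-block is a pair $(V',f')$ satisfying
Proposition~\ref{prop:real}(i).

When $V$ is closed, so that $F_0=\emptyset$, a block has a class
$[W,j]\in\Gst(X)$. To define it, choose a smooth map $\tau:W\to\R^k$ that has $0$
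as a regular value and satisfies
\begin{equation}\label{eq:signs}
\pm\tau_\nu>0\quad\text{on }F_\nu^\pm,\qquad 1\le\nu\le k,
\end{equation}
as in the Poincar\'e--Miranda theorem. Then $\tau^{-1}(0)$ misses $\partial W$.
It is a closed $m$-manifold, framed by $d\tau$, and $[W,j]$ is its class for the
structure inherited from $S(j)$.

Condition \eqref{eq:signs} is convex, so two choices of $\tau$ are homotopic
without zeros on $\partial W$. Their zero sets are then framed cobordant
\cite[\S7]{Milnor}. Thus $[W,j]$ is independent of $\tau$. By
Lemma~\ref{lem:ham}, it is also unchanged by Hamiltonian deformations of $j$.

\subsection{Thickening}\label{sub:thick}

\begin{lemma}\label{lem:thick}
For some $k$ and $\eps$, there is a $k$-block $j:I^k\times V\to\C^k\times X$. If
$V$ is closed, it can be chosen to have the same class as $(f,\lambda,\vphi)$.
\end{lemma}

\begin{proof}
\emph{Step 1: an isotropic immersion.}
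Multiply an embedding of $V$ in some $\R^k$ by a cutoff function, to get a map
$Q:V\to\R^k$ that vanishes near $C$ and is an immersion near $V\setminus O$.
Where $Q$ is an immersion, let $P$ be the solution of least norm of
$\sum P_\nu\,dQ_\nu=\lambda$. Since $\lambda=0$ on $O$, extending by zero gives a
smooth solution $P:V\to\R^k$ that vanishes on $O$. The map
\[
g=(Q+iP,f):V\to\C^k\times X
\]
is an immersion, because $f$ is one on $O$. It satisfies $g^*\theta=\lambda$, and
hence $g^*\omega_k=0$.

Add zero coordinates to $g$ and stabilize $\vphi$, so that $k\ge m$ and $\vphi$
maps $\R^k\oplus TV$ to $\C^k\oplus f^*TX=g^*T(\C^k\times X)$. Now $\vphi|_{TV}$
and $dg$ are isotropic monomorphisms into the same bundle, and they agree near
$C$. By Gram--Schmidt, the space of isotropic $m$-frames in $\C^{k+m}$
deformation retracts onto the Stiefel manifold $U(k+m)/U(k)$, which is
$2k$-connected. Since $\dim V\le 2k$, the two monomorphisms are homotopic
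relative to a neighborhood of $C$. Lagrangian frames form a fiber bundle over
isotropic $m$-frames, as the symplectic group acts transitively on both. So the
homotopy lifts to a homotopy of $\vphi$, fixed near $C$, and we may assume that
$\vphi|_{TV}=dg$.

\smallskip
\emph{Step 2: Moser's argument.}
Give $\C^k\times X$ the product of the Euclidean metric and any metric on $X$.
For $t$ in a small ball $B\subset\R^k$ about $0$, set
\[
j_0(t,x)=\exp_{g(x)}\vphi_x(t,0).
\]
Then $dj_0=\vphi$ along $0\times V$, so $j_0$ is an immersion if $B$ is small.
Also $j_0(t,x)=(t,f(x))$ for $x$ near $C$. The closed form $j_0^*\omega_k$
therefore vanishes at every point of $0\times V$, and for $x$ near $C$. The radial
homotopy formula in the variable $t$ gives $j_0^*\omega_k=d\beta$, where
$\beta=O(|t|^2)$ and $\beta=0$ for $x$ near $C$.

Let $\Psi:U\to\C^k\times X$ be a tube around $j_0$, and pull $\beta$ back to $U$
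by the bundle projection. The forms
\[
\sigma_s=\Psi^*\omega_k-s\,d\beta,\qquad 0\le s\le1,
\]
are symplectic near $0\times V$, and $\sigma_1$ restricts to zero on $B\times V$.
Define vector fields $\zeta_s$ by $\sigma_s(\zeta_s,\cdot)=\beta$. They vanish
together with their first derivatives along $0\times V$, and they vanish
identically for $x$ near $C$. Their flow $\psi_s$ is thus defined near
$0\times V$ up to time $1$. It is the identity to first order along $0\times V$,
and is the identity over $B\times C$. By Cartan's formula
$\psi_s^*\sigma_s$ is constant, so $(\psi_1^{-1})^*\Psi^*\omega_k=\sigma_1$.

For small $\eps$, the map $j=\Psi\circ\psi_1^{-1}|_{I^k\times V}$ is therefore a
Lagrangian immersion, and it satisfies (B2). Along $0\times V$ we have $j=g$ and
$dj=\vphi$, so $S(j)$ restricts there to $(f,\lambda,\vphi)$. If $V$ is closed,
the choice $\tau(t,x)=t$ gives the assertion about the class.
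\end{proof}

\subsection{Reduction}\label{sub:red}

\begin{lemma}\label{lem:red}
Let $(W,j)$ be a $k$-block with $k\ge1$. Then there is a $(k-1)$-block $(W',j')$.
If $V$ is closed, it can be chosen so that $[W',j']=[W,j]$.
\end{lemma}

\begin{proof}
Abbreviate $q_1,p_1,F_1^\pm$ to $q,p,F^\pm$. Put $Y=\C^k\times X$ and $N=\dim W$,
so that $\dim Y=2N$. For $y\in Y$ and $r\in\R$, write $y+r$ for the translate of
$y$ by $r$ in the $q$-direction.

\smallskip
\emph{Step 1: general position.}
Call $(w_+,w_-,r)\in F^+\times F^-\times[0,\infty)$ a \emph{collision} if
\[
j(w_+)+r=j(w_-).
\]
We remove all collisions by a Hamiltonian deformation that is fixed on $A$.

The collisions form a compact set. In each of them $w_+\ne w_-$, by (B1).
Moreover $w_+$ and $w_-$ are not both in $A$, since (B2) would then give
$\eps+r=-\eps$. Prolong $j$ slightly beyond $\partial W$ as an immersion, and
take a tube $\Psi:U\to Y$ around it, so that $W$ is embedded in $U$. By
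compactness there are Hamiltonians $H_1,\dots,H_l$, compactly supported in
$U\setminus A$, with the following property. For each collision, some of their
vector fields span $TU$ at one of the points $w_\pm$ and vanish at the other.

For $v\in\R^l$, let $j_v$ be the time-one deformation of $j$ by
$v_1H_1+\dots+v_lH_l$. Consider the map
\[
(w_+,w_-,r,v)\longmapsto\bigl(j_v(w_+)+r,\ j_v(w_-)\bigr)\in Y\times Y .
\]
Wherever it meets the diagonal with $v=0$, its derivatives in $v$ alone span the
normal space of the diagonal. By compactness the same holds for all small $v$.
By Sard's theorem, applied on each stratum, the map with $v$ fixed is transverse
to the diagonal for almost every small $v$. Its domain has dimension
\[
2(N-1)+1<2N,
\]
so it misses the diagonal. Replace $j$ by such a $j_v$.

\smallskip
\emph{Step 2: pulling the faces apart.}
Choose $T>\max_W|q\circ j|$. As there are no collisions, the compact sets
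\[
R^+=j(F^+)+[0,T],\qquad R^-=j(F^-)-[0,T]
\]
are disjoint. Choose a compactly supported function $\chi$ on $Y$ that equals
$\pm1$ near $R^\pm$, and compose $j$ with the time-$T$ flow of
\[
H=\chi\,p .
\]
We continue to call the result $j$. Near $R^\pm$ the vector field of $H$ is
$\pm\partial/\partial q$. The image of $F^\pm$ has therefore been translated by
$\pm T$, and now $\pm q\circ j>0$ on $F^\pm$.

On the hypersurface $\{p=0\}$, which contains the image of $A$, the vector field
of $H$ is $\chi\,\partial/\partial q$. The flow thus maps each $q$-line in this
hypersurface to itself by an increasing diffeomorphism. So on $A$ we now have
\begin{equation}\label{eq:collar}
j(t,x)=\bigl(\kappa(t,x),t_2,\dots,t_k,f(x)\bigr),
\qquad\text{with $\kappa$ real and }\ \partial\kappa/\partial t_1>0 .
\end{equation}

\smallskip
\emph{Step 3: slicing.}
Let $c$ be a regular value of $q\circ j$ on every stratum of $W$, so close to $0$
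that $\pm(q\circ j-c)>0$ on $F^\pm$. Put
\[
W'=(q\circ j)^{-1}(c),
\]
and let $j':W'\to\C^{k-1}\times X$ be $j|_{W'}$ with its first coordinate omitted.
Frame $W'$ in $W$ by a vector field $\xi$ with $d(q\circ j)(\xi)=1$; this orients
$W'$. The compact manifold with corners $W'$ misses $F^\pm$, and its faces are
its intersections with the other faces of $W$. After renumbering them, (B1)
holds. By \eqref{eq:collar}, $W'\cap A$ is the graph of a smooth function
$t_1=t_1(t_2,\dots,t_k,x)$ on $I^{k-1}\times C$. This gives (B2).

For $u\in TW'$, split off the first factor $\C$ and write
\[
dj(\xi)=(1+i\mu,\ \eta),\qquad dj(u)=(i\alpha(u),\ dj'(u)),
\]
where $\mu$ and $\alpha(u)$ are real. The condition $j^*\omega_k=0$ says that
\begin{equation}\label{eq:linear}
j'^*\omega_{k-1}=0,\qquad \alpha(u)+\omega_{k-1}(\eta,dj'(u))=0 .
\end{equation}
If $dj'(u)=0$, the second equation gives $dj(u)=0$, so $u=0$. Hence $j'$ is a
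Lagrangian immersion, and $(W',j')$ is a $(k-1)$-block.

We claim that $S(j')$ is homotopic to the restriction of $S(j)$ to $W'$. The maps
to $X$ are equal. So are the $1$-forms, because $p\,dq$ pulls back to zero on
$W'$. For the bundle maps, multiply $(\mu,\eta,\alpha)$ by $s\in[0,1]$. This
preserves \eqref{eq:linear} and injectivity, so it is a path of Lagrangian
monomorphisms from $\iota\oplus dj'$ to $dj$. The claim follows.

Finally, suppose that $V$ is closed. Steps 1 and 2 did not change $[W,j]$. Compute
it using a map $\tau$ with $\tau_1=q\circ j-c$; adding small constants to
$\tau_2,\dots,\tau_k$ makes $0$ a regular value. Compute $[W',j']$ using
$(\tau_2,\dots,\tau_k)|_{W'}$. The two zero sets coincide, and by the claim their
structures are homotopic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
Apply Lemma~\ref{lem:thick}, and then apply Lemma~\ref{lem:red} $k$ times. The
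resulting $0$-block is $(V',f')$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now apply Proposition~\ref{prop:real} twice, first to closed manifolds and
then to cobordisms.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $j:V\to T^*[0,1]\times M\subset\C\times M$ is a Lagrangian cobordism from $f_0$
to $f_1$, then the $M$-structure $S(j)$ restricts to $S(f_0)$ and $S(f_1)$ at the
ends. So $f\mapsto S(f)$ defines a homomorphism
\[
\Theta:\Glag(M)\to\Gst(M).
\]
A symplectic map $u:M\to M'$ between manifolds of dimension $2n$ acts on
structures by $(f,\lambda,\vphi)\mapsto(u\circ f,\lambda,du\circ\vphi)$, so
$\Theta$ is natural. By Proposition~\ref{prop:PT}, it suffices to show that
$\Theta$ is bijective.

Surjectivity is Proposition~\ref{prop:real}(ii) with $X=M$.

For injectivity, let $f_e:L_e\to M$, $e=0,1$, be Lagrangian immersions with
$\Theta[f_0]=\Theta[f_1]$. There is then a cobordism $V$ from $L_0$ to $L_1$ with
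an $M$-structure $(f,\lambda,\vphi)$ whose restriction to $L_e$ is homotopic to
$S(f_e)$. Make the structure a product near $\partial V$, and attach the cylinders
of these two homotopies, reparametrized to be stationary near their ends. Now
$L_e$ has a collar, with coordinates $(s,x)$, on which
\[
f(s,x)=f_e(x),\qquad\lambda=0,\qquad\vphi=\iota\oplus df_e .
\]
Here $\iota$ acts on $\R\,\partial/\partial s$. We let $s$ range over
$[\frac13,\frac13+\delta)$ near $L_0$ and over $(\frac23-\delta,\frac23]$ near
$L_1$. Choose a smooth function $\rho:V\to(0,1)$ that equals $s$ near
$\partial V$.

Let $X=T^*(0,1)\times M\subset\C\times M$, so that $TX=\C\oplus TM$. Since $\rho$
is real, the map $(\rho,f):V\to X$ pulls the symplectic form back to
$f^*\omega=d\lambda$. Hence $((\rho,f),\lambda,\vphi)$ is an $X$-structure on $V$,
and it is holonomic near $\partial V$. Proposition~\ref{prop:real}(i) gives a
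compact oriented cobordism $V'$ from $L_0$ to $L_1$ and a Lagrangian immersion
$V'\to X$ that equals $(s,x)\mapsto(s,f_e(x))$ near $L_e$. Attach
$[0,\frac13]\times L_0$ and $[\frac23,1]\times L_1$, immersed by the same formula.
The result is a Lagrangian cobordism from $f_0$ to $f_1$.
\end{proof}

\appendix

\section{Structures and the Thom spectrum}\label{app}

This appendix proves Proposition~\ref{prop:PT}. We use the functorial model of
$E^\omega$ from \cite[Appendix A]{RF}, so that Theorem~\ref{thm:main} concerns
the same functor as the theorem there.

\subsection{Lifts and primitives}

Let $\Sing M$ be the simplicial set of smooth singular simplices of $M$.
Evaluation $|\Sing M|\to M$ is a natural homotopy equivalence. Let $C^d$ and $Z^d$
be the simplicial groups whose $r$-simplices are the normalized real $d$-cochains
and $d$-cocycles on $\Delta^r$. We use the following standard facts
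\cite[\S\S23--24]{May}. The group $Z^d$ is a $K(\R,d)$. Simplicial maps to $Z^d$
are normalized $d$-cocycles, and homotopy classes of such maps are cohomology
classes. The coboundary $\delta:C^1\to Z^2$ is a principal $Z^1$-bundle with
contractible total space.

Integration of $\omega$ defines a map $\Sing M\to Z^2$. Let
$\mathcal P\to\Sing M$ be the pullback of $\delta$. Its $r$-simplices are the
pairs $(\sigma,c)$, where $\sigma:\Delta^r\to M$ is smooth and $c$ is a
$1$-cochain on $\Delta^r$ with $\delta c=\int\sigma^*\omega$. By definition,
$E^\omega\to M$ is the mapping path fibration of $|\mathcal P|\to|\Sing M|\to M$.

\begin{lemma}\label{lem:lifts}
Let $f:W\to M$ be smooth. The primitives of $f^*\omega$, modulo exact forms,
correspond bijectively to the vertical homotopy classes of lifts of $f$ to
$E^\omega$. The bijection is natural for smooth maps to $W$ and for symplectic
maps from $M$.
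\end{lemma}

\begin{proof}
The maps $|\Sing W|\to W$, $|\Sing M|\to M$ and $|\mathcal P|\to E^\omega$ are
natural homotopy equivalences, and $|\mathcal P|\to|\Sing M|$ is a fibration. We
may therefore consider lifts of $|\Sing f|$ to $|\mathcal P|$ instead. By Stokes'
theorem, a primitive $\lambda$ defines such a lift, by the natural formula
\[
\ell_\lambda(\sigma)=\Bigl(f\circ\sigma,\ \int\sigma^*\lambda\Bigr).
\]
If $f^*[\omega]\ne0$, there are neither primitives nor lifts. Otherwise, fix a
primitive $\lambda_0$. The lift $\ell_{\lambda_0}$ trivializes the pullback of the
principal bundle $\mathcal P$. This identifies the classes of lifts with
$[\,|\Sing W|,|Z^1|\,]=H^1(W;\R)$, and it sends $\ell_\lambda$ to the class of the
cocycle $\int(\lambda-\lambda_0)$. The lemma now follows from de Rham's theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:PT}}

We need the Pontrjagin--Thom theorem in the following form.

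\begin{theorem}[{\cite{Lashof}; see also \cite[Chapter II]{Stong}}]\label{thm:lashof}
Let $\xi$ be a stable vector bundle of virtual rank zero over a space $B$. Then
$\pi_n\Th(-\xi)$ is isomorphic, naturally in $(B,\xi)$, to the cobordism group of
closed $n$-manifolds $L$ equipped with a map $\ell:L\to B$ and a stable
isomorphism $TL\cong\ell^*\xi$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:PT}]
Take $B=\Grass_\infty M\times_ME^\omega$ and $\xi=\gamma^\omega$, and let $W$ be a
compact manifold. A map $W\to\Grass_\infty M$ lands in a finite stage of the
colimit and covers some $f:W\to M$. Giving such a map, together with a stable
isomorphism between $TW$ and the pullback of $\gamma$, amounts to giving $f$, an
orientation of $W$, and a continuous monomorphism $\vphi$ as in
Definition~\ref{def:structure}. Indeed, the map is recovered as the oriented image
of $\vphi$. The remaining datum is a lift of $f$ to $E^\omega$.

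We may make $f$ and $\vphi$ smooth by a homotopy, fixed on $\partial W$ if they are
already smooth there. The lift follows along, since $E^\omega\to M$ is a
fibration. By Lemma~\ref{lem:lifts}, the class of the lift is then a primitive
$\lambda$ of $f^*\omega$, up to an exact form $dh$. This ambiguity is a homotopy of
structures, with primitive $\lambda+d(sh)$ on $[0,1]\times W$.

The correspondence commutes with restriction to the boundary and with symplectic
maps. Applied to closed $n$-manifolds, to cylinders and to cobordisms, it
naturally identifies the group in Theorem~\ref{thm:lashof} with $\Gst(M)$.
\end{proof}

\end{document}
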